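\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}

\title{Optimal Entropy Jumps under a Moment Condition,\\ with and without Radial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how small the entropy jump of an isotropic random vector can be, given its relative entropy to the Gaussian and a bound on one moment of order $k>2$. We solve the same problem for the dissipation of Fisher information. Both problems are treated for radially symmetric vectors and for arbitrary vectors, without regularity assumptions. All four bounds are optimal in every dimension, up to constants depending only on $k$, and for entropy we find the exact asymptotic constants near the Gaussian. This sharpens a theorem of Courtade, which needs radial symmetry, a regular density and $k>4$. It also shows that symmetry can be removed from his entropy inequality, but not from his Fisher information inequality.
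\end{abstract}

\section{Introduction}

A random vector $X$ on $\mathbb{R}^d$ with density $f$ has entropy $h(X)=-\int f\log f$ and Fisher information $J(X)=4\int|\nabla\sqrt f|^2$. Suppose that $X$ is isotropic, that is, centered with identity covariance. Its distance from a standard Gaussian $G$ is measured by
\[
D(X)=h(G)-h(X),\qquad I(X)=J(X)-d .
\]
If $X_*$ is an independent copy of $X$, the \emph{entropy jump} and the \emph{dissipation of Fisher information} are
\[
\delta_h(X)=h\big(\tfrac{1}{\sqrt2}(X+X_*)\big)-h(X),\qquad
\delta_J(X)=J(X)-J\big(\tfrac{1}{\sqrt2}(X+X_*)\big).
\]
By the Shannon--Stam and Blachman--Stam inequalities, both are nonnegative and vanish only for Gaussians.

Our main result can be summarized as follows. Fix $d\ge1$, $k>2$ and $m>\EE|G|^k$. As $x\downarrow0$,
\begin{equation}\label{eq:intro}
\inf\big\{\delta_h(X):\ D(X)\ge x,\ \EE|X|^k\le m\big\}
\ \sim\ \frac{k+\nu}{k-2}\cdot\frac{(2x)^{k/(k-2)}}{(m-\EE|G|^k)^{2/(k-2)}}\,\log\frac1x .
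\end{equation}
Here $\nu=0$ if the infimum is over all isotropic vectors of finite entropy, and $\nu=d-1$ if it is over the radially symmetric ones ($d\geq2$). We also prove bounds for all values of the parameters. Write $k=2+2/\eps$, suppose $\EE|X|^k\le Md^{k/2}$, and put $T=(M/b)^\eps$ with $b$ as in the table.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
 & radially symmetric, $d\ge2$ & arbitrary, $d\ge1$\\
 & $b=x/(x+d)$ & $b=x/(d(1+x))$\\ \hline
lower bound on $\delta_h$, with $x=D(X)$ & $c_\eps\,(x+db\log T)/T$ & $c_\eps\, b\log(2T)/T$\\
lower bound on $\delta_J$, with $x=I(X)$ & $c_\eps\, x/T$ & $\exp(-C_\eps(1+x)dT)$
\end{tabular}
\end{center}
Apart from the values of $c_\eps$ and $C_\eps$, each entry is optimal for all $d$, all $x>0$ and all $M\ge M_0(\eps)$.

The closest earlier result is due to Courtade \cite{C}. For radially symmetric $X$ with $d\ge2$ and $k>4$, he bounded $\delta_h$ and $\delta_J$ below by multiples of $D^{(k-2)/(k-4)}$ and $I^{(k-2)/(k-4)}$. His densities are assumed to be \emph{$c$-regular}, meaning $|\nabla\log f(y)|\le c(|y|+\EE|X|)$; a variant for entropy depends on $I(X)$ instead. He also raised the question of removing the symmetry. Earlier, Carlen and Soffer \cite{CS} had obtained by compactness a non-explicit bound that depends on the tails and on the smoothness of $X$.

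Linear bounds $\delta_h\ge cD$ are known under a Poincar\'e inequality. They were proved for $d=1$ by Ball, Barthe and Naor \cite{BBN} and by Johnson and Barron \cite{JB}, and for log-concave vectors by Ball and Nguyen \cite{BN}; see also \cite{EM,Bi}. Log-concavity was recently removed by Deng, Wang and Xu \cite{DWX} and, with a dimension-free constant, by Maitre \cite{Ma}. A Poincar\'e inequality forces exponential tails and does not follow from any moment bound. Without such hypotheses, qualitative stability holds in the weak topology \cite{GK} and in $L^1$ \cite{EGK}. Stability in relative entropy fails when only the covariance is controlled, as Courtade, Fathi and Pananjady \cite{CFP} showed, so the range $k>2$ cannot be enlarged. Our extremal examples, like theirs and like those of Bobylev and Cercignani \cite{BC} for the Boltzmann equation, place a small mass far from the origin.

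In the radial case we start from Courtade's tangential projection of the score, which he combined with an inequality of Desvillettes and Villani \cite{DV}. We replace his regularity hypothesis by a Caccioppoli-type inequality, in which $\delta_J$ itself controls the Fisher information in the tail. The logarithm in \eqref{eq:intro} and its coefficient come from an entropic form of the ``one big jump'' principle for heavy tails. For general vectors we combine that principle with an estimate for bounded vectors, derived from an inequality of Eldan and Mikulincer \cite{EM}.

\subsection*{Organization}
Section \ref{sec:notation} fixes notation. Section \ref{sec:main} contains the four inequalities, followed by their optimality and \eqref{eq:intro}. Section \ref{sec:lsi} records a consequence for the logarithmic Sobolev inequality. The extremal examples are computed in the appendix.

\section{Notation and Definitions}\label{sec:notation}

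Throughout, $X$ is isotropic, $W=(X+X_*)/\sqrt2$, and $G$ is a standard Gaussian independent of the other variables. A subscript $*$ denotes an independent copy. We call $X$ \emph{radially symmetric} if $f(y)$ depends only on $|y|$. The quantity $\delta_h$ is affine invariant, and we also use it for vectors that are not isotropic. We omit the argument $X$ when it is clear.

We write $\MI(\cdot\,;\cdot)$ for mutual information, $H(p)$ for binary entropy, and $\|\cdot\|$ for the Hilbert--Schmidt norm. The letter $C$ denotes absolute constants, and subscripts indicate dependence on parameters. Set
\[
S=|X|^2/d,\qquad \psi(R)=\EE[S;\,S>R],\qquad M_\eps(X)=\EE S^{1+1/\eps}\ge1 .
\]
Markov's inequality gives
\begin{equation}\label{eq:markov}
\psi(R)\le M_\eps(X)\,R^{-1/\eps}.
\end{equation}

If $J<\infty$, that is, $\sqrt f\in H^1$, the score $\rho=\nabla f/f$ satisfies $\EE[\varphi(X)\rho(X)]=-\EE\nabla\varphi(X)$ for Lipschitz $\varphi$. The score of $X+X_*$ is $\EE[\rho(X)\mid X+X_*]$ (see \cite{JB}). Hence
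\begin{equation}\label{eq:proj}
2\delta_J=\EE|\mathcal E|^2,\qquad
\mathcal E:=\rho(X)+\rho(X_*)-\EE[\rho(X)+\rho(X_*)\mid X+X_*].
\end{equation}

The Ornstein--Uhlenbeck flow $X_t=e^{-t}X+(1-e^{-2t})^{1/2}G$ preserves isotropy and radial symmetry, and $M_\eps(X_t)\le C_\eps M_\eps(X)$. When $D(X)<\infty$, de Bruijn's identity and the logarithmic Sobolev inequality \cite{CS,BGL} give
\begin{equation}\label{eq:OU}
D(X)-D(X_t)=\int_0^tI(X_s)\,ds,\quad
\delta_h(X)-\delta_h(X_t)=\int_0^t\delta_J(X_s)\,ds,\quad
D(X_t)\le e^{-2t}D(X).
\end{equation}

We will often \emph{split $X$ at a level $R$}. Let $B=\mathbf 1_{\{S>R\}}$ and $p=\EE B\in(0,1)$. Let $Z$ and $Z'$ be independent, with the laws of $X$ given $B=0$ and given $B=1$. Then $h(X)=H(p)+(1-p)h(Z)+ph(Z')$, so $Z$ and $Z'$ have finite entropy if $X$ does. Conditioning $W$ on $(B,B_*)$ yields
\begin{equation}\label{eq:split}
\delta_h(X)+H(p)=\MI(B,B_*;W)+(1-p)^2\delta_h(Z)+p^2\delta_h(Z')+p(1-p)\,\Xi ,
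\end{equation}
where $\Xi=2h(Z+Z')-h(Z)-h(Z')-d\log2$. By the Shannon--Stam inequality, every term on the right is nonnegative. Since $h(Z+Z')\ge\max\{h(Z),h(Z')\}$, we also have
\begin{equation}\label{eq:Xi}
\Xi\ge \MI(Z';Z+Z')-d\log2,\qquad \Xi\ge h(Z)-h(Z')-d\log 2 .
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Dissipation of Fisher Information for Radially Symmetric Vectors}

\begin{theorem}\label{thm:radJ}
Let $X$ be isotropic and radially symmetric on $\mathbb R^d$, $d\ge2$, with $J<\infty$. For every $R\ge1$,
\begin{equation}\label{eq:radJ}
I\le 48R\,\delta_J+14J\,\psi(R).
\end{equation}
In particular, if $M_\eps(X)\le M$, then
\[
\delta_J\ge\frac{I}{96}\Big(\frac{I}{28M(I+d)}\Big)^{\eps}.
\]
\end{theorem}

The following lemma takes the place of a regularity assumption. It does not use symmetry.

\begin{lemma}\label{lem:cacc}
If $J<\infty$ and $\chi:\mathbb R^d\to[0,1]$ is Lipschitz, then
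\[
\EE[\chi^2|\rho|^2]\le 8\delta_J+10\,\EE|\nabla\chi|^2+\tfrac94J\,\EE\chi^2 ,
\]
where all functions are evaluated at $X$.
\end{lemma}

\begin{proof}
Put $N=\EE[\chi^2|\rho|^2]$, $Q=\EE|\nabla\chi|^2$, $P=J\,\EE\chi^2$, and
\[
\xi=\chi^2(X)\big(\rho(X)-\rho(X_*)\big)+\nabla(\chi^2)(X).
\]
Integrating by parts in each variable gives $\EE[\xi\,\varphi(X+X_*)]=0$ for $\varphi\in C_c^\infty$. Thus $\EE[\xi\mid X+X_*]=0$. Since $\EE\rho(X_*)=0$, it follows that
\[
\EE[\mathcal E\cdot\xi]=N-P+2\EE[\chi\,\rho\cdot\nabla\chi],\qquad \EE|\xi|^2\le 2N+8Q+P .
\]
By \eqref{eq:proj} and Cauchy--Schwarz,
\[
N\le P+2\sqrt{NQ}+\sqrt{2\delta_J\,\EE|\xi|^2}
\le P+\tfrac14N+4Q+4\delta_J+\tfrac18(2N+8Q+P).
\]
Rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radJ}]
Since $I\le J$, we may assume $\psi(R)\le\frac12$. By symmetry, $\rho(X)=-aX$ with $a$ a function of $|X|$, and the conditional expectation in \eqref{eq:proj} is parallel to $X+X_*$. As in \cite{C}, apply the orthogonal projection $\Pi$ onto $(X+X_*)^\perp$. If $\theta$ is the angle between $X$ and $X_*$, then
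\[
|\mathcal E|^2\ge(a-a_*)^2|\Pi X|^2=(a-a_*)^2\,\frac{d\,SS_*\sin^2\theta}{S+S_*+2\sqrt{SS_*}\cos\theta}.
\]
The angle is independent of the radii, and $\EE\sin^2\theta=(d-1)/d$. Averaging over the sign of $\cos\theta$ and using convexity, we obtain
\begin{equation}\label{eq:tang}
2\delta_J\ge(d-1)\,\EE\Big[(a-a_*)^2\frac{SS_*}{S+S_*}\Big].
\end{equation}

Let $w=S\mathbf 1_{\{S\le4R\}}$ and $\lambda=\EE[aw]/\EE w$. We have $\EE w\ge\frac12$, so $d\lambda^2\le2J$ by Cauchy--Schwarz. Moreover $\EE[(a-a_*)^2ww_*]=2\,\EE w\,\EE[(a-\lambda)^2w]$. Restricting \eqref{eq:tang} to $\{S,S_*\le4R\}$ and using $d-1\geq d/2$ therefore gives
\[
\EE\big[|\rho+\lambda X|^2;\,S\le4R\big]\le32R\,\delta_J .
\]
Next apply Lemma \ref{lem:cacc} with $\chi=\min\{1,(\sqrt{S/R}-1)_+\}$. Here $\EE\chi^2\le\psi(R)$ and $\EE|\nabla\chi|^2\le\psi(R)/d$. Since $J\ge d\ge2$,
\[
\EE\big[|\rho|^2;\,S>4R\big]\le8\delta_J+5J\psi(R).
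\]
Finally, $\EE|\rho+\lambda X|^2=I+d(\lambda-1)^2\ge I$, and so
\[
I\le32R\,\delta_J+2\big(8\delta_J+5J\psi(R)\big)+2d\lambda^2\psi(R)\le48R\,\delta_J+14J\psi(R).
\]
For the second claim, take $R=(28MJ/I)^\eps$ and use \eqref{eq:markov}.
\end{proof}

\subsection{Entropy Production for Radially Symmetric Vectors}

\begin{theorem}\label{thm:radh}
Let $X$ be isotropic and radially symmetric on $\mathbb R^d$, $d\ge2$, with $0<D<\infty$ and $M_\eps(X)\le M$. Put $b=D/(D+d)$ and $T=(M/b)^\eps$. Then
\[
\delta_h\ge c_\eps\,\frac{D+db\log T}{T}.
\]
\end{theorem}

\begin{remark}
Theorems \ref{thm:radJ} and \ref{thm:radh} relate $\delta_J/d$ to $I/d$, and $\delta_h/d$ to $D/d$, with no other dependence on the dimension. For a $c$-regular density we have $D+d\le J\le4c^2d$. The two theorems therefore contain Theorems 1 and 2 of \cite{C} up to factors depending on $\eps$, with $\EE S^{1+1/\eps}$ in place of $\EE S^{2+1/\eps}$.
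\end{remark}

Integrating \eqref{eq:radJ} along the flow gives only the term $D/T$. The logarithm comes from the next lemma, which is also used in the general case.

\begin{lemma}\label{lem:jump}
For $n\ge1$ and $\eta\in(0,1)$ there is $R_0(n,\eta)$, independent of $d$, with the following property. If $X$ is isotropic with finite entropy, $R\ge R_0$, and $q:=\Pr\{S>R\}\ge R^{-n}$, then
\[
\delta_h\ge(1-\eta)\,q\Big(\log\frac1q+\frac\nu2\log R\Big).
\]
Here $\nu=0$ in general, and one may take $\nu=d-1$ if $X$ is radially symmetric.
\end{lemma}

\begin{proof}
In this proof $o(1)$ tends to zero as $R\to\infty$, at a rate depending only on $n$. We look for a level that the sum exceeds essentially when one summand does.

Put $F(r)=\Pr\{\sqrt S>r\}\le r^{-2}$. The product of the ratios $F(r)/F(8r)$ over $r=8^{-j}\sqrt R$, $1\le j\le\frac14\log_8R$, is at most $1/q\le R^n$. One of these radii therefore satisfies
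\[
F(r)\le C_nF(8r),\qquad R^{1/4}\le r\le\sqrt R/8 .
\]
For $t\in[4r,8r]$, consider the events
\[
\mathcal A_t=\{|X+X_*|>t\sqrt d\},\qquad \mathcal B_t=\{\max(|X|,|X_*|)>t\sqrt d\}.
\]
Each of them implies $\max(S,S_*)>r^2$. By the triangle inequality, the set of $t$ for which exactly one occurs has length at most $\min(\sqrt S,\sqrt{S_*})$. Hence
\[
\int_{4r}^{8r}\Pr(\mathcal A_t\triangle\mathcal B_t)\,dt\le2F(r)\,\EE\sqrt S\le2F(r).
\]
So we can fix $t\in[4r,8r]$ with $\Pr(\mathcal A_t\triangle\mathcal B_t)\le C_nR^{-1/4}F(t)$.

Split $X$ at the level $t^2\in[\sqrt R,R]$, so that $q\le p=F(t)\le R^{-1/2}$. The event $\mathcal A_t$ is determined by $W$, and $\mathcal B_t$ by $(B,B_*)$. Data processing and Fano's inequality give
\[
\MI(B,B_*;W)-H(p)\ge H(2p-p^2)-H(C_nR^{-1/4}p)-H(p)=(1-o(1))\,p\log\frac1p .
\]
Since $p\log\frac1p\ge q\log\frac1q$, the case $\nu=0$ follows from \eqref{eq:split}.

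Now let $X$ be radially symmetric, with $d\ge2$. Let $\Theta$ be uniform on the unit sphere. For $y\in\mathbb R^d$ and $\ell>0$ we have $|y-\ell\Theta|\ge \ell\sin\phi$, where $\phi$ is the angle between $y$ and $\Theta$. Using $2\phi/\pi\le\sin\phi\le\phi$ on $[0,\pi/2]$,
\begin{equation}\label{eq:sphere}
\EE e^{-|y-\ell\Theta|^2}\le
\frac{\int_0^\infty e^{-4\ell^2\phi^2/\pi^2}\phi^{d-2}\,d\phi}{\int_0^{\pi/2}(2\phi/\pi)^{d-2}\,d\phi}
\le\Big(\frac{C\sqrt d}{\ell}\Big)^{d-1}.
\end{equation}
The Donsker--Varadhan inequality with test function $-|y-\ell\theta|^2$ then gives
\[
\MI(\Theta;Z+\ell\Theta)\ge(d-1)\log\frac{\ell}{C\sqrt d}-\EE|Z|^2 .
\]
We have $\EE|Z|^2\le d$, and $Z'=|Z'|\Theta$ with $\Theta$ independent of $|Z'|$. Conditioning on $|Z'|$ in the first bound of \eqref{eq:Xi}, we find
\[
\Xi\ge\tfrac{d-1}2\big(\EE[\log S\mid S>t^2]-C\big)=(1-o(1))\,\tfrac{d-1}2\,\EE[\log S\mid S>t^2].
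\]
Thus the last term in \eqref{eq:split} is at least $(1-o(1))\frac{d-1}2\,q\log R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:radh}]
Let $S_t$ and $\psi_t$ correspond to $X_t$. We first claim that, for $R\ge1$,
\begin{equation}\label{eq:claim}
\sup_{0<t\le1}\psi_t(R)\le b/56\quad\Longrightarrow\quad D\le128R\,\delta_h .
\end{equation}
Indeed, since $b\le1$ and $db\le D$, inequality \eqref{eq:radJ} gives $\frac34I(X_t)\le48R\,\delta_J(X_t)+\frac14D$. By \eqref{eq:OU}, we have $\int_0^1I(X_t)\,dt\ge\frac56D$ and $\int_0^1\delta_J(X_t)\,dt\le\delta_h$. This proves \eqref{eq:claim}.

Take $R=KT$, with $K$ large in terms of $\eps$. By \eqref{eq:markov}, we can ensure that $\psi_t(R)\le b/112$ for all $t$, and also that $R^{-1/\eps}\le b/112$. Then $\delta_h\ge D/(128R)$ by \eqref{eq:claim}. It remains to show that $\delta_h\ge db\log R/(CR)$. Put $q_t=\Pr\{S_t>\sqrt R\}$.

Suppose first that $q_t\le b/(112R)$ for all $t\in(0,1]$. Then $\psi_t(\sqrt R)\le Rq_t+\psi_t(R)\le b/56$, and \eqref{eq:claim} gives
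\[
\delta_h\ge \frac{D}{128\sqrt R}\ge \frac{db\log R}{128R}.
\]
Otherwise $q_t>b/(112R)\ge R^{-1-1/\eps}$ for some $t$. For large $K$, Lemma \ref{lem:jump} applies to $X_t$ at level $\sqrt R$, with $n=2+2/\eps$ and $\eta=\frac12$. It gives
\[
\delta_h(X)\ge\delta_h(X_t)\ge\frac{d-1}8\,q_t\log R\ge\frac{db\log R}{CR}.\qedhere
\]
\end{proof}

\subsection{Entropy Production without Symmetry}

\begin{theorem}\label{thm:genh}
Let $X$ be any isotropic random vector on $\mathbb R^d$, $d\ge1$, with $0<D<\infty$ and $M_\eps(X)\le M$. Put $b=D/(d(1+D))$ and $T=(M/b)^\eps$. Then
\[
\delta_h\ge c_\eps\,\frac{b\log(2T)}{T}.
\]
\end{theorem}

Lemma \ref{lem:jump} already handles the tail, so we turn to bounded vectors.

\begin{lemma}\label{lem:bounded}
If $Y$ is isotropic with finite entropy and $|Y|\le L$, then $\min\{D(Y),1\}\le CL^2\delta_h(Y)$.
\end{lemma}

\begin{proof}
Let $t_0=\frac12\log2$, so that $Y_{t_0}=(Y+G)/\sqrt2$. We first bound $D(Y_{t_0})$ and then remove the smoothing.

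\emph{Step 1.} Let $A_s=\Cov(Y\mid\sqrt s\,Y+G)$ and $m_s=\EE A_s$. Lemma 2 and Proposition 1 of Eldan and Mikulincer \cite{EM} do not require log-concavity. After the time change $s=t/(1-t)$, they state that $m_s'=-\EE A_s^2$ and
\[
\delta_h(Y)\ge\frac14\int_0^\infty\EE\tr\Big[(A_s-A_{s*})^2\Big(\sqrt{\tfrac12(A_s^2+A_{s*}^2)}+\tfrac12(A_s+A_{s*})\Big)^{-1}\Big]ds .
\]
Since $A_s\preceq L^2\Id$, this implies $\int_0^\infty\EE\|A_s-m_s\|^2ds\le4L^2\delta_h(Y)$. Writing $\EE A_s^2=m_s^2+\EE(A_s-m_s)^2$, we get for $0\le s\le1$
\[
\frac{d}{ds}\log\det\big(\Id+(1-s)m_s\big)\ge-\tr m_s-\EE\|A_s-m_s\|^2 .
\]
Integrate over $[0,1]$ and use the I-MMSE identity $\int_0^1\tr m_s\,ds=2\MI(Y;Y+G)$ from \cite{GSV}. The result is
\begin{equation}\label{eq:smooth}
D(Y_{t_0})=\tfrac d2\log2-\MI(Y;Y+G)\le2L^2\delta_h(Y).
\end{equation}

\emph{Step 2.} We show that every isotropic $X$ with $D(X)\le c_0:=68^{-2}$ satisfies
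\begin{equation}\label{eq:unsmooth}
D(X)\le2\delta_h(X)+48D(X_{t_0}).
\end{equation}
The function $\Phi(z)=|z|\log(1+|z|)$ is convex. It satisfies
\[
\Phi(3z)\le9\Phi(z),\qquad \Phi(zz')\le|z|\Phi(z')+|z'|\Phi(z),
\]
and $\frac12\Phi(z)\le(1+z)\log(1+z)-z\le2\Phi(z)$ for $z\ge-1$.

Let $1+u$ and $1+u_1$ be the densities of $X$ and $X_{t_0}$ with respect to the standard Gaussian measure $\gamma$. The density of $W$ with respect to $\gamma$ is $1+2u_1+u_2$, where
\[
u_2(y)=\EE\big[u(G)u(G_*)\mid G+G_*=\sqrt2\,y\big].
\]
By the inequalities of Jensen and Pinsker,
\[
\int\Phi(u_2)\,d\gamma\le2\int|u|\,d\gamma\int\Phi(u)\,d\gamma\le4\sqrt2\,D(X)^{3/2}.
\]
Convexity gives $\Phi(2u_1+u_2)\le6\Phi(u_1)+3\Phi(u_2)$. Hence $D(W)\le24D(X_{t_0})+34D(X)^{3/2}$. Since $D(X)=\delta_h(X)+D(W)$, we obtain \eqref{eq:unsmooth}.

\emph{Step 3.} Choose $t\ge0$ with $D(Y_t)=\min\{D(Y),c_0\}$, and apply \eqref{eq:unsmooth} to $Y_t$. Both $D$ and $\delta_h$ decrease along the flow, so \eqref{eq:smooth} gives $\min\{D(Y),c_0\}\le(2+96L^2)\delta_h(Y)$. This suffices, because isotropy forces $L\ge1$.
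\end{proof}

\begin{proposition}\label{prop:trunc}
Let $X$ be isotropic with finite entropy, and let $R\ge1$. Put $p=\Pr\{S>R\}$ and $\Psi=d\,\psi(R)$. If $\Psi\le\frac14$, then
\[
\min\{D,1\}\le C\,dR\,\big(\delta_h+H(p)\big)+\frac{\Psi}{2(1-2\Psi)}.
\]
\end{proposition}

\begin{proof}
If $p=0$, this is Lemma \ref{lem:bounded}. Otherwise split $X$ at level $R$, and note that $p\le\Psi$. Let $\Sigma=\Cov(Z)$ and $\mu=\EE[XB]$, so that $|\mu|^2\le p\Psi$. The matrix
\[
\Id-(1-p)\Sigma=\EE[XX^{\mathsf T}B]+\frac{\mu\mu^{\mathsf T}}{1-p}
\]
is positive semidefinite, with trace at most $\Psi/(1-\Psi)\le\frac13$. Consequently
\[
\Sigma\succeq\tfrac23\Id,\qquad -\log\det\Sigma\le-\log\Big(1-\frac\Psi{1-\Psi}\Big)\le\frac{\Psi}{1-2\Psi}.
\]
The vector $Y=\Sigma^{-1/2}(Z-\EE Z)$ is isotropic, with $|Y|^2\le6dR$. Since $h(X)\ge(1-p)h(Z)+ph(Z')$, the second bound of \eqref{eq:Xi} gives
\[
D(X)\le D(Y)-\tfrac12\log\det\Sigma+p\,\Xi+pd\log2 .
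\]
By \eqref{eq:split}, both $\delta_h(Y)=\delta_h(Z)$ and $p\,\Xi$ are at most $2(\delta_h+H(p))$. Also $p\le H(p)$. Applying Lemma \ref{lem:bounded} to $Y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genh}]
Take $R=KT$ with $K$ large in terms of $\eps$, so that $\psi(R)$ and $R^{-1/\eps}$ are at most $b/8$. Put $q=\Pr\{S>\sqrt R\}\le R^{-1/2}$.

If $q\ge b/(8R)$, then $q\ge R^{-1-1/\eps}$. Lemma \ref{lem:jump} gives $\delta_h\ge\frac12q\log\frac1q\ge b\log R/(32R)$.

If $q<b/(8R)$, then $d\,\psi(\sqrt R)\le db/4\le\frac14$ and $H(q)\le C_\eps b\log R/R$. Since $db\le\min\{D,1\}$, Proposition \ref{prop:trunc} at level $\sqrt R$ gives
\[
\tfrac34b\le C\sqrt R\,\delta_h+C_\eps b\,\frac{\log R}{\sqrt R}.
\]
For large $K$ the last term is at most $b/4$. Then $\delta_h\ge b/(C\sqrt R)\ge b\log R/(CR)$.
\end{proof}

\subsection{Dissipation of Fisher Information without Symmetry}

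\begin{theorem}\label{thm:genJ}
Let $X$ be any isotropic random vector on $\mathbb R^d$, $d\ge1$, with $0<I<\infty$. For every $L\ge1$,
\begin{equation}\label{eq:genJ}
\frac I{1+I}\le12\,\EE\big[|X|^2;\,|X|>L\big]+90\,d\,e^{2(1+I)L^2}\,\delta_J^{1/4}.
\end{equation}
In particular, if $M_\eps(X)\le M$, $b=I/(d(1+I))$ and $T=(M/b)^\eps$, then
\[
\delta_J\ge\exp\big(-C_\eps(1+I)\,dT\big).
\]
\end{theorem}

The proof shows that a vector with small $\delta_J$ is close to a mixture of translates of one Gaussian, whose center can be recovered from the sample. Distinct centers must then be far apart.

\begin{proof}
Let $\mathbf J=\EE[\rho\rho^{\mathsf T}]$, $\Lambda=1+I$ and $\Psi=\EE[|X|^2;|X|>L]$. The Cram\'er--Rao inequality and $\tr\mathbf J=d+I$ give $\Id\preceq\mathbf J\preceq\Lambda\,\Id$. We may assume $2\delta_J<1$. Fix $\eta\in(0,1)$ with $\eta^4>2\delta_J$.

\emph{Step 1.} This step follows the projection method of \cite{JB}, in the matrix form of \cite{Ma}. By \eqref{eq:proj} and density, there is $g\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ such that $\zeta(y,y')=\rho(y)+\rho(y')-g(y+y')$ satisfies $\EE|\zeta(X,X_*)|^2\le\eta^4$. Define the smooth map $v(y)=y+\mathbf J^{-1}\EE g(y+X_*)$, with Jacobian matrix $\nabla v$. Then
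\[
\EE\zeta(y,X_*)=\rho(y)+\mathbf J(y-v(y)),\qquad
\EE[\zeta(y,X_*)\rho(X_*)^{\mathsf T}]=\mathbf J\,\nabla v(y).
\]
The constant $1$ and the coordinates of $\mathbf J^{-1/2}\rho(X_*)$ are orthonormal. Bessel's inequality therefore gives
\begin{equation}\label{eq:bessel}
\EE|\rho(X)+\mathbf J(X-v(X))|^2\le\eta^4,\qquad \EE\|\nabla v(X)\|^2\le\Lambda\eta^4 .
\end{equation}

\emph{Step 2.} Let $V=v(X)+\eta G$, and let $\gamma_z$ be the density of $N(z,\mathbf J^{-1})$. Given $V=z$, the density of $X$ is proportional to $f(y)e^{-|z-v(y)|^2/(2\eta^2)}$. Its score minus the score of $\gamma_z$, evaluated at $(y,z)=(X,V)$, is
\[
\rho(X)+\mathbf J(X-v(X))+\big(\eta^{-1}\nabla v(X)^{\mathsf T}-\eta\mathbf J\big)G .
\]
By \eqref{eq:bessel}, this has mean square at most $5d\Lambda^2\eta^2$. Let $\widetilde X=V+\Gamma$, where $\Gamma\sim N(0,\mathbf J^{-1})$ is independent of $V$. Apply the logarithmic Sobolev inequality for $\gamma_z$, whose covariance is at most $\Id$, and then Pinsker's inequality. They show that the laws of $(X,V)$ and $(\widetilde X,V)$ are within total variation distance $\tau:=2d\Lambda\eta$.

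\emph{Step 3.} Put $\alpha(z)=\Pr\{|v(z+\Gamma)-z|>\sqrt\eta\}$. By Step 2, $\EE\alpha(V)\le d\eta+\tau\le\frac32\tau$. Let
\[
\mathcal G=\big\{z:\ |z|\le L,\ \alpha(z)<\tfrac14e^{-\Lambda L^2}\big\}.
\]
This set has diameter at most $2\sqrt\eta$, by Le Cam's two-point argument. Indeed, suppose $|z|,|z'|\le L$ and $|z-z'|>2\sqrt\eta$. The sets $\{|v-z|\le\sqrt\eta\}$ and $\{|v-z'|\le\sqrt\eta\}$ are disjoint, so
\[
\alpha(z)+\alpha(z')\ge\int\min(\gamma_z,\gamma_{z'})\ge\tfrac12\Big(\int\sqrt{\gamma_z\gamma_{z'}}\Big)^2\ge\tfrac12e^{-\Lambda L^2}.
\]
By symmetry of $\Gamma$, we have $\Pr\{|V|>L\}\le2\Pr\{|\widetilde X|>L\}\le2\Psi/L^2+2\tau$. Together with Markov's inequality for $\alpha(V)$, this gives
\[
\Pr\{V\notin\mathcal G\}\le2\Psi/L^2+8e^{\Lambda L^2}\tau .
\]

\emph{Step 4.} We compare truncated variances:
\begin{align*}
2d-8\Psi&\le\EE\min\{|X-X_*|^2,4L^2\}
\le\EE\min\{|\widetilde X-\widetilde X_*|^2,4L^2\}+8L^2\tau\\
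&\le2\tr\mathbf J^{-1}+4\eta+8L^2\Pr\{V\notin\mathcal G\}+8L^2\tau .
\end{align*}
It follows that
\[
\frac{I}{1+I}\le\tr(\Id-\mathbf J^{-1})\le12\Psi+37L^2e^{\Lambda L^2}\tau\le12\Psi+74\,d\,e^{2\Lambda L^2}\eta .
\]
Letting $\eta\downarrow(2\delta_J)^{1/4}$ proves \eqref{eq:genJ}.

For the second claim take $L^2=24^\eps dT$, so that $\Psi\le db/24$. Then $\delta_J\ge(b/180)^4e^{-8\Lambda L^2}$, and $b\ge T^{-1/\eps}\geq e^{-T/\eps}$.
\end{proof}

\subsection{Optimality and Exact Constants}

The next theorem is proved in the appendix with two-component Gaussian mixtures.

\begin{theorem}\label{thm:opt}
For each $\eps>0$ there is $M_0(\eps)$ such that, for all $M\ge M_0(\eps)$ and $x>0$, each of the following four conditions is met by some isotropic $X$ on $\mathbb R^d$ with $M_\eps(X)\le M$. As before, $T=(M/b)^\eps$.
\begin{enumerate}
\item[(a)] For $d\ge2$ and $b=x/(x+d)$, with $X$ radially symmetric:
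\[
D\ge x\ \text{ and }\ \delta_h\le C_\eps\frac{x+db\log T}{T};\qquad\quad
I\ge x\ \text{ and }\ \delta_J\le C_\eps\frac xT .
\]
\item[(b)] For $d\ge1$ and $b=x/(d(1+x))$:
\[
D\ge x\ \text{ and }\ \delta_h\le C_\eps\frac{b\log(2T)}{T};\qquad\quad
I\ge x\ \text{ and }\ \delta_J\le e^{-c_\eps(1+x)dT}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $x\le1$ the last example is a convolution with $N(0,\frac13\Id)$, so it is $12$-regular by \cite[Proposition 1]{C}. Hence, without symmetry, regularity and finitely many moment bounds do not allow $\delta_J$ to be bounded below by any power of $I$.
\end{remark}

We now prove \eqref{eq:intro}, which is the following statement with $k=2+2/\eps$ and $m=Md^{k/2}$.

\begin{theorem}\label{thm:exact}
Fix $d\geq1$, $\eps>0$ and $M>M_\eps(G)$. Let $\Delta(x)$ be the infimum of $\delta_h(X)$ subject to $x\le D(X)<\infty$ and $M_\eps(X)\le M$. Take the infimum either over all isotropic $X$ (and set $\nu=0$), or, for $d\ge2$, over the radially symmetric ones (and set $\nu=d-1$). As $x\downarrow0$,
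\[
\Delta(x)\sim\Big(1+\eps+\frac{\nu\eps}2\Big)\,q_0\log\frac1x,\qquad
q_0:=\frac{(2x/d)^{1+\eps}}{(M-M_\eps(G))^{\eps}} .
\]
\end{theorem}

\begin{proof}
The upper bound is proved in the appendix. For the lower bound it therefore suffices to consider admissible vectors $X=X^{(x)}$ with $\delta_h=O(x^{1+\eps}\log\frac1x)$. Theorem \ref{thm:genh} forces $D\to0$, so $X\to G$ in total variation. Put
\[
R=x^{-\eps}/\log^2\tfrac1x,\qquad q=\Pr\{S>R\},\qquad n=2+1/\eps .
\]
Since $R\to\infty$, we have $\liminf\EE[S^{1+1/\eps};S\le R]\ge M_\eps(G)$. Hence
\[
\EE[S^{1+1/\eps};\,S>R]\le M-M_\eps(G)+o(1).
\]
By Lemma \ref{lem:jump}, either $q<R^{-n}$ or $H(q)=O(\delta_h)$. In both cases $R(\delta_h+H(q))=o(x)$. Since $\psi(R)\to0$, Proposition \ref{prop:trunc} gives $\psi(R)\ge(2-o(1))x/d$. By H\"older's inequality,
\[
q\ge\frac{\psi(R)^{1+\eps}}{\EE[S^{1+1/\eps};\,S>R]^{\eps}}\ge(1-o(1))\,q_0 .
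\]
In particular $q\ge R^{-n}$ for small $x$. Lemma \ref{lem:jump} now yields
\[
\delta_h\ge(1-o(1))\,q_0\Big(\log\frac1{q_0}+\frac\nu2\log R\Big)
=(1-o(1))\Big(1+\eps+\frac{\nu\eps}2\Big)q_0\log\frac1x .\qedhere
\]
\end{proof}

\section{The Deficit in the Log Sobolev Inequality}\label{sec:lsi}

Let $\delta_{\mathsf{LSI}}=\frac12I-D$. Courtade \cite[Section 4]{C} proved, without using symmetry, that $\delta_{\mathsf{LSI}}\ge\delta_h$ and $\delta_{\mathsf{LSI}}\ge\frac14\delta_J$. Our bounds therefore transfer at once.

\begin{corollary}
For isotropic $X$ with $I<\infty$, Theorems \ref{thm:radh} and \ref{thm:genh} hold with $\delta_{\mathsf{LSI}}$ in place of $\delta_h$. If $X$ is also radially symmetric, $d\ge2$ and $M_\eps(X)\le M$, then
\[
\delta_{\mathsf{LSI}}\ge\frac I{384}\Big(\frac{I}{28M(I+d)}\Big)^\eps .
\]
\end{corollary}

This removes the regularity hypothesis from \cite[Theorem 5]{C}. For isotropic vectors the bound $\delta_{\mathsf{LSI}}\ge\frac12(I-d\log(1+I/d))$ is known \cite{BGRS}. It is quadratic for small $I$, so the corollary has a better exponent when $\eps<1$.

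\section*{Appendix: Proof of Theorem \ref{thm:opt} and of the Upper Bound in Theorem \ref{thm:exact}}

Here $B$ is a Bernoulli$(p)$ variable independent of $G$. We use the bounds
\[
h(X|B)\le h(X)\le h(X|B)+H(p),\qquad h(W)\le h(W|B,B_*)+2H(p).
\]
In the first two constructions, the density of $W$ is $g=g_0+g_1+g_2$, where $g_i$ is the Gaussian contribution of the event $B+B_*=i$. With $\rho_i=\nabla\log g_i$,
\begin{equation}\label{eq:mix}
J(W)=\sum_i\int g_i|\rho_i|^2-\sum_{i<j}\int\frac{g_ig_j}{g}\,|\rho_i-\rho_j|^2 .
\end{equation}
For Theorem \ref{thm:opt} we first choose $\kappa=\kappa(\eps)\le1$ small, and then $M_0\ge1/\kappa$ large. Since $T\ge M_0^\eps$, we may assume $T$ to be large in terms of $\eps$. Recall that $b\ge T^{-1/\eps}$.

\begin{proof}[Proof of Theorem \ref{thm:opt}(a)]
Let $\sigma^2=e^{-4x/d}$ for entropy, and $\sigma^{-2}=1+2x/d$ for Fisher information. In both cases $u=1-\sigma^2\in[b,5b]$. Set
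\[
A=(\kappa M/u)^\eps,\qquad p=u/A,\qquad X=\sqrt{\sigma^2+AB}\;G .
\]
Then $X$ is isotropic and $M_\eps(X)\le C_\eps(1+\kappa M)\le M$. Also $c_\eps T\le A\le T$ and $p\ge A^{-1-1/\eps}$.

\emph{Entropy.} Let $\omega=\frac{dp}2\log(1+A/\sigma^2)$. Then $h(X|B)=h(\sigma G)+\omega$ and $h(W|B,B_*)\le h(\sigma G)+2\omega$. Hence
\[
\delta_h\le\omega+2H(p)\le C_\eps\frac{x+db\log A}{A}.
\]
Since $db\le x$, the right side is at most $x$ for large $A$. So $D\ge2x-\omega-H(p)\ge x$.

\emph{Fisher information.} By convexity, $J(X)\le d/\sigma^2$. In \eqref{eq:mix}, $g_i$ has variance $s_i=\sigma^2+iA/2$ in each coordinate, and the first sum is at least $(1-2p)d/\sigma^2$. The pair $(1,2)$ contributes at most $p^2ds_2/s_1^2\le pd/\sigma^2$. For the pairs $(0,j)$, use $|\rho_0-\rho_j|\le|y|/\sigma^2$ and $g_0g_j/g\le g_0^\beta g_j^{1-\beta}$, with $\beta=\eps/(4+4\eps)$. Each of them contributes at most
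\[
\frac{d}{\beta\sigma^2}\,(2p)^{1-\beta}\big(\beta(A/2)^{1-\beta}\big)^{-d/2}\le\frac{pd}{\sigma^2},
\]
because $p^{-\beta}\le A^{1/4}$, $\beta\le\frac14$, $d\ge2$ and $A$ is large. Since $pd/\sigma^2=2x/A$, we get $J(W)\ge d/\sigma^2-10x/A$. Thus $\delta_J\le10x/A$ and $I(X)\ge J(W)-d\ge x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}(b)]
Let $\sigma^2=e^{-4x}$ for entropy, and $\sigma^{-2}=1+2x$ for Fisher information. Now $u=1-\sigma^2\in[db,5db]$. Set $N=d(\kappa Md/u)^\eps$, choose $p\le\frac12$ with $Np(1-p)=u$, and let
\[
X=\big(\sigma G_1+\sqrt N(B-p),\,G_2,\dots,G_d\big).
\]
Again $X$ is isotropic and $M_\eps(X)\le C_\eps(1+\kappa M)\le M$. Up to factors depending on $\eps$, $N$ equals $dT$ and $p$ equals $b/T$.

\emph{Entropy.} We have $h(W|B,B_*)=h(X|B)$. Hence $\delta_h\le2H(p)\le C_\eps b\log(2T)/T$. Since $b\le x$ and $T$ is large, $D\ge2x-H(p)\ge x$.

\emph{Fisher information.} Here $J(X)\le d+2x$, which is also the value of the first sum in \eqref{eq:mix}. The squared distances between the means of the $g_i$ lie in $[N/2,2N]$. Using $g_ig_j/g\le\sqrt{g_ig_j}$, the second sum is at most
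\[
6N\sigma^{-4}e^{-N/(16\sigma^2)}\le e^{-N(1+2x)/32}.
\]
This bounds $\delta_J$ as required. It is also at most $T^{-1/\eps}\le x$, so $I(X)\ge J(W)-d\ge x$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:exact}]
Let $\Theta$ be uniform on the unit sphere in the radial case, and uniform on $\{\pm e_1,\dots,\pm e_d\}$ otherwise. Uniformly in $\sigma\in[\frac12,1]$,
\begin{equation}\label{eq:shell}
h(\sigma G+\ell\Theta)=\nu\log\ell+O(1)\qquad(\ell\to\infty).
\end{equation}
This is clear for discrete $\Theta$. On the sphere, the density is $O(\ell^{1-d})$ by \eqref{eq:sphere}, which gives the lower bound. The upper bound follows by computing the cross entropy against the density proportional to $e^{-||y|-\ell|}$.

Fix $\eta\in(0,1)$, and define $p$, $A$ and $\sigma$ by
\[
pA=2(1+\eta)x/d,\qquad pA^{1+1/\eps}=(1-\eta)(M-M_\eps(G)),\qquad\sigma^2=1-pA .
\]
Take $X=\sigma G+B\sqrt{dA}\,\Theta$, with $G,B,\Theta$ independent. This vector is isotropic, and as $x\downarrow0$,
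\[
M_\eps(X)\to M_\eps(G)+(1-\eta)(M-M_\eps(G))<M .
\]
The test $|X|>\frac12\sqrt{dA}$ recovers $B$ with an error probability smaller than every power of $p$. So $H(B|X)=o(p)$ by Fano's inequality. Put $\omega=H(p)+\frac\nu2p\log A$. By \eqref{eq:shell},
\[
h(X)=h(\sigma G)+\omega+O(p),\qquad h(W)\le h(\sigma G)+2\omega+O(p),
\]
where the event $B=B_*=1$ contributes only $O(p^2\log A)$. Therefore $D=(1+\eta+o(1))x$, and
\[
\delta_h\le\omega+O(p)=(1+o(1))\Big(1+\eps+\frac{\nu\eps}2\Big)\,p\log\frac1x .
\]
Since $p=(1+\eta)^{1+\eps}(1-\eta)^{-\eps}q_0$, letting $\eta\downarrow0$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{C} T. A. Courtade. Entropy jumps for radially symmetric random vectors. arXiv:1608.05430, 2016.
\bibitem{CS} E. A. Carlen and A. Soffer. Entropy production by block variable summation and central limit theorems. \emph{Comm. Math. Phys.} 140, 1991.
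\bibitem{BBN} K. Ball, F. Barthe and A. Naor. Entropy jumps in the presence of a spectral gap. \emph{Duke Math. J.} 119, 2003.
\bibitem{JB} O. Johnson and A. Barron. Fisher information inequalities and the central limit theorem. \emph{Probab. Theory Related Fields} 129, 2004.
\bibitem{BN} K. Ball and V. H. Nguyen. Entropy jumps for isotropic log-concave random vectors and spectral gap. \emph{Studia Math.} 213, 2012.
\bibitem{EM} R. Eldan and D. Mikulincer. Stability of the Shannon--Stam inequality via the F\"ollmer process. \emph{Probab. Theory Related Fields} 177, 2020. Numbering as in arXiv:1903.07140.
\bibitem{Bi} P. Bizeul. Entropy and information jump for log-concave vectors. \emph{C. R. Math.} 361, 2023.
\bibitem{DWX} C.-S. Deng, L. Wang and L. Xu. Quantitative bounds for high dimensional entropic CLT. arXiv:2604.05861, 2026.
\bibitem{Ma} T. Maitre. A dimension-free bound for the entropic central limit theorem. arXiv:2612.22618, 2026.
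\bibitem{GK} L. Gavalakis and I. Kontoyiannis. Conditions for equality and stability in Shannon's and Tao's entropy power inequalities. arXiv:2509.14021, 2025.
\bibitem{EGK} N. El Fartass, L. Gavalakis and I. Kontoyiannis. $L^1$ stability of the entropy power inequality in $\mathbb R^d$ without moment assumptions. arXiv:2611.27790, 2026.
\bibitem{CFP} T. A. Courtade, M. Fathi and A. Pananjady. Quantitative stability of the entropy power inequality. \emph{IEEE Trans. Inform. Theory} 64, 2018.
\bibitem{BC} A. V. Bobylev and C. Cercignani. On the rate of entropy production for the Boltzmann equation. \emph{J. Stat. Phys.} 94, 1999.
\bibitem{DV} L. Desvillettes and C. Villani. On the spatially homogeneous Landau equation for hard potentials, Part II. \emph{Comm. Partial Differential Equations} 25, 2000.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
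\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51, 2005.
\bibitem{BGRS} S. G. Bobkov, N. Gozlan, C. Roberto and P.-M. Samson. Bounds on the deficit in the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 267, 2014.
\end{thebibliography}

\end{document}
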